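# Necessary and Sufficient Conditions for a Class of Isochronous Nonlinear Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $2N$ linear oscillator equations with a common polynomial radial term $f$ are isochronous. Our hypotheses concern only the leading form $f_d$ of $f$; the degree $d$ and all lower order terms are arbitrary. For two equations, if $f_d$ has exactly one real linear factor, the system is isochronous if and only if $f=(yW_x-xW_y)\,G(W,x^2+y^2)$ for a form $W$ and a polynomial $G$. We prove a corresponding criterion for $2N$ equations with commensurate frequencies. For equal frequencies, $N\ge2$ and $2N>d$, it settles the problem for an open dense set of leading forms. For generic leading forms of odd degree, in every dimension, the criterion can fail at only finitely many values of the basic frequency.

## 1 Introduction

A nonlinear system is isochronous when all its small oscillations have a common period. A natural way to look for such systems is to keep the phases of a set of harmonic oscillators and modify only their amplitudes. This leads to

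$$
\dot x_i=\omega_i y_i-f\,x_i,\qquad \dot y_i=-\omega_i x_i-f\,y_i,\qquad i=1,\dots,N, \tag{1}
$$

where $f$ is a function of all $2N$ variables. Ramya Parkavi et al. [1] solved (1) for $f=\sum_j(a_jx_j^q+b_jy_j^q)$. They also proposed that (1) is isochronous whenever $f$ has zero mean along the linear oscillation. This test is correct for homogeneous $f$, but it is not sufficient in general (see Example 1).

For $N=1$, (1) is called a rigid system, and finding its centers is an open problem going back to Conti [2]. Write $f=f_1+\dots+f_d$ with $f_k$ homogeneous of degree $k$. Algaba and Reyes [3] characterized the centers by the existence of an analytic commuting field. They found them explicitly in low degree and for the families $f_1+f_n$ and $f_2+f_{2n}$. Further special families are treated in [4, 5]. Volokitin [6] (see also [7]) showed that

$$
f=(yW_x-xW_y)\,G(W,x^2+y^2) \tag{2}
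$$

gives a center for every form $W$ and every polynomial $G$. This is an instance of the composition condition of Alwash and Lloyd [8], which is sufficient but not always necessary [9]. That condition is known to be equivalent to stronger properties, such as the vanishing of all iterated integrals or generalized moments [10, 11].

The explicit classifications above bound the degree or prescribe a special shape for $f$. We ask whether a condition on $f_d$ alone can force every center to have the form (2). We show that it can.

- For $N=1$, (2) is necessary as well as sufficient whenever $f_d$ has exactly one real linear factor (Theorem 1). This is a nonempty open condition in every odd degree.
- An analogous criterion holds for every $N$ (Theorem 2). For equal frequencies, $N\ge 2$ and $2N>d$, it applies to generic $f_d$ (Corollary 2).
- For generic $f_d$ of odd degree and any $N$, the criterion is necessary apart from finitely many frequencies (Theorem 3).

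To our knowledge, these are the first explicit classifications that allow arbitrary lower order terms in arbitrarily high degree. Instead of computing focal values, we follow the periodic orbits out to infinity and show that the way they pass a singular point there forces a reflection symmetry. For $d=2$, this local step is a saddle counterpart of Cherkas's criterion for Liénard centers [12]. We then make the symmetry global by Lüroth's theorem, an idea used in [10, 11, 13].

Section 2 develops these tools. Section 3 treats two equations, then $2N$ equations, and gives examples. Section 4 studies the dependence on the frequency, and Section 5 concludes.

## 2 Reducing the nonlinear systems to an amplitude equation

### 2.1 The composition condition

Let $\omega_i=n_i\omega$, where $\omega>0$ and the $n_i$ are positive integers with greatest common divisor 1. Let $f=f_1+\dots+f_d$ be a real polynomial with $f_d\neq0$. We omit a constant term because it would make the origin a sink or a source. We call (1) *isochronous* if all solutions starting near the origin have period $2\pi/\omega$.

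Put

$$
L=\sum_i n_i\,(y_i\partial_{x_i}-x_i\partial_{y_i}),
$$

and let $R_\theta$ be the flow of $L$. The curves $\theta\mapsto R_\theta p$ are the *linear orbits*, and means are taken along them. The solutions of (1) are $r\,R_\theta p$ with $\theta=\omega t$, where

$$
\omega\,\frac{dr}{d\theta}=-\sum_{k=1}^d f_k(R_\theta p)\,r^{k+1}. \tag{3}
$$

Let $K$ be the field of quotients of real polynomials annihilated by $L$. We say that $f$ satisfies the *composition condition* if there are a real form $W$ and polynomials $S_k$ with coefficients in $K$ such that

$$
f_k=(LW)\,S_k(W),\qquad k=1,\dots,d. \tag{4}
$$

For example, a homogeneous $f$ with zero mean equals $LW$ for some form $W$.

**Lemma 1.** *If (4) holds, then (1) is isochronous for every $\omega$.*

*Proof.* Choose $p$ at which no denominator in (4) vanishes, and put $w(\theta)=W(R_\theta p)$. The coefficients of $S_k$ are constant on this orbit. Hence the small solutions of (3) are $r=\mathcal R(w(\theta))$, where

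$$
\omega\,\frac{d\mathcal R}{dw}=-\sum_kS_k(w)\,\mathcal R^{k+1}.
$$

These solutions are $2\pi$-periodic. The time $2\pi/\omega$ map of (1) is analytic near the origin and is the identity on initial segments of a dense set of rays. It is therefore the identity. ∎

### 2.2 The limiting periodic solution

Suppose that (1) is isochronous, and fix a linear orbit on which $f_d\not\equiv0$. Let $T=2\pi/n$, with $n$ a positive integer, be such that $f\circ R_T=f$. The choice $T=2\pi$ is always possible. The time $T$ map of (3) is increasing and its $n$th iterate is the identity near $r=0$. So the small solutions are $T$-periodic.

With $v=r^{-d}$, Eq. (3) becomes

$$
\frac{dv}{d\theta}=\sum_{j=0}^{d-1}c_j(\theta)\,v^{j/d},\qquad c_j(\theta)=\frac d\omega\,f_{d-j}(R_\theta p). \tag{5}
$$

Let $a_*$ be the infimum of the numbers $a>0$ such that every solution with $v(0)>a$ is positive and $T$-periodic. As $v(0)\downarrow a_*$, these solutions decrease and are uniformly Lipschitz. They converge uniformly to a $T$-periodic $C^1$ solution $v_*\ge0$.

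We call the zeros of $v_*$, taken modulo $T$, the *ends* of the orbit. They mark the directions in which the boundary of the region of periodic solutions reaches infinity.

**Lemma 2.** *There is at least one end. Every end $\theta_0$ is a zero of $c_0$, and $c_0'(\theta_0)>0$ if this zero is simple.*

*Proof.* If $v_*>0$ everywhere, the return map is analytic at $a_*$. It is then the identity on both sides of $a_*$, contrary to the definition of $a_*$. So an end exists. At an end, $v_*=v_*'=0$, which gives $c_0=0$.

Put $u=v^{1/d}$ and write the right side of (5) as $(\theta-\theta_0)A(\theta,u)+g(u)$, where $A$ is analytic and $A(\theta_0,0)=c_0'(\theta_0)$. Suppose $c_0'(\theta_0)<0$. The polynomial $g$ does not change sign for small $u\geq0$. If $g\ge0$, then $v_*'>0$ just before $\theta_0$. If $g\le0$, then $v_*'<0$ just after $\theta_0$. Both cases contradict $v_*\ge0$. ∎

### 2.3 Passage through a simple end

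Near an end at a simple zero, the new variable $\tau=\operatorname{sgn}(\theta-\theta_0)\big(\int_{\theta_0}^\theta c_0\big)^{1/2}$ is an analytic coordinate. In it, (5) reads

$$
\frac{dv}{d\tau}=2\tau+E(\tau,v),\qquad E=\sum_{j=1}^{d-1}\gamma_j(\tau)\,v^{j/d}, \tag{6}
$$

with real analytic $\gamma_j=\sum_k\gamma_{jk}\tau^k$. Let $v(\tau;h)$ be the solution with $v(0)=h>0$. The next lemma is the main step.

**Lemma 3.** *Suppose that, for every small $\eta>0$, the solutions with small $h>0$ are positive on $[-\eta,\eta]$ and the functions $D_\pm(h)=v(\pm\eta;h)$ have positive limits $\delta_\pm$ as $h\downarrow0$. Suppose also that*

$$
D_+=\Pi\circ D_- \tag{7}
$$

*for a real analytic local diffeomorphism $\Pi$ defined in a full neighborhood of $\delta_-$. Then every $\gamma_j$ is odd.*

*Proof.* The reflection $\tau\mapsto-\tau$ replaces $\gamma_{jk}$ by $(-1)^{k+1}\gamma_{jk}$ and exchanges $D_+$ and $D_-$. We call the result the reflected equation.

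*Step 1: $\gamma_j(0)=0$ for $j\le d/2$.* Suppose not. Write the right side of (6) as $\tau A(\tau,u)+g(u)$, with $u=v^{1/d}$ and $A(0,0)=2$. Then $g=cu^m+O(u^{m+1})$ with $c\ne0$ and $1\le m\le d/2$. After reflecting if necessary, $c>0$.

For small $\eta$ and $h$, the solutions stay in a region where $1\le A\le3$, $g\geq0$ and $v\le1$. Put $M=\tau+g/A$, so that $v'=AM$. The variational equation gives

$$
\frac{d}{d\tau}\log\frac{\partial v/\partial h}{A}=A\,\frac{\partial M}{\partial v}-\frac1A\frac{\partial A}{\partial\tau}.
$$

The last term is bounded. For some $\kappa>0$, the first term is at least $\kappa v^{m/d-1}\ge\kappa v^{-1/2}$. For $\tau\le0$ we have $v'\ge3\tau$, and hence $v\le h+\tfrac32\tau^2$. Therefore

$$
\log\frac{D_+'(h)}{D_-'(h)}\ \ge\ \kappa\int_{-\eta}^0\Big(h+\tfrac32\tau^2\Big)^{-1/2}d\tau-O(1)\ \longrightarrow\ \infty\qquad(h\downarrow0).
$$

By (7), however, this ratio equals $\Pi'(D_-(h))$, which is bounded. This proves Step 1.

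Consequently every nonzero coefficient $\gamma_{jk}$ has positive weight:

$$
\ell(j,k):=k-1+\frac{2j}{d}\ \ge\ \frac1d. \tag{8}
$$

*Step 2: continuation of (7) to complex $h$.* Use the branch of $v^{1/d}$ on $-\pi/2<\arg v<3\pi/2$ that is positive for $v>0$. Let

$$
\Sigma=\{\,0<|h|<h_0,\ -\pi/8<\arg h<9\pi/8\,\},\qquad 2h_0<\eta^2.
$$

For $h\in\Sigma$, let $\Omega_h$ be the union of the segment $[0,\eta e^{i\pi/4}]$ and the annular sector

$$
\sqrt{2|h|}\le|\tau|\le\eta,\qquad 0\le\arg\tau\le\pi/4 .
$$

Put $\rho^2=|h|+|\tau|^2$. On $\Omega_h$ we have

$$
|h+\tau^2|\ge\rho^2/3,\qquad -\pi/6\le\arg(h+\tau^2)\le9\pi/8 .
$$

On the segment, this holds because the angle between $h$ and $\tau^2$ is at most $5\pi/8$. On the annular sector, it holds because $|h|\le|\tau|^2/2$.

As long as

$$
|v-h-\tau^2|\le\rho^2/30, \tag{9}
$$

the value $v$ stays in the domain of the chosen branch and $|v|$ is comparable to $\rho^2$. By (8),

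$$
|E|\le C\rho^{1+1/d},\qquad |\partial E/\partial v|\le C\rho^{-1+1/d}, \tag{10}
$$

where $C$ does not depend on the small numbers $\eta$ and $h_0$.

Each $\tau\in\Omega_h$ is reached from $0$ by following the segment and then a circular arc. This path has length at most $2\rho$, and $\rho$ does not decrease along it. Integrating (6) gives $|v-h-\tau^2|\le2C\rho^{2+1/d}$, which is at most $\rho^2/60$ when $\eta$ and $h_0$ are small. So (9) persists along every such path, and the solution is analytic on the simply connected set $\Omega_h$.

For real $h>0$, the same estimates hold in the whole sector $|\tau|\le\eta$, $0\le\arg\tau\le\pi/4$. Thus the value at $\tau=\eta$ is a holomorphic extension of $D_+$ to $\Sigma$. By (10),

$$
|\log D_+'(h)|\le C\int|\tau|^{-1+1/d}\,|d\tau|,
$$

which is bounded. Hence $D_+(h)\to\delta_+$ as $h\to0$ in $\Sigma$. The reflected equation gives the same statements for $D_-$. After reducing $h_0$, the identity theorem shows that (7) holds throughout $\Sigma$.

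*Step 3: a reality obstruction.* Suppose that some $\gamma_{jk}$ with $k$ even is nonzero, and let $\ell$ be the least weight of such a coefficient. Since $k$ is even and $0<2j/d<2$, the number $\ell+1=k+2j/d$ determines $(j,k)$ uniquely.

For small $\varepsilon>0$, set $\tau=\varepsilon s$, $v=\varepsilon^2V$ and $h=\varepsilon^2H$. Equation (6) becomes

$$
\frac{dV}{ds}=2s+\sum_{j',k'}\gamma_{j'k'}\,\varepsilon^{\ell(j',k')}s^{k'}V^{j'/d}. \tag{11}
$$

Its right side is holomorphic in $\varepsilon^{1/d}$ and reduces to $2s$ at $\varepsilon=0$. Let $\Gamma$ be the segment from $0$ to $2e^{i\pi/4}$ followed by the arc to $2$. For $H$ near $-1$, let $V_+$ and $V_-$ be the solutions of (11) and of its reflection along $\Gamma$, both with initial value $H$.

At $\varepsilon=0$ both equal $H+s^2$. By the implicit function theorem, we can choose $H=H(\varepsilon)\to-1$ so that $V_-(2)=3$. Then $h\in\Sigma$, and the real interval $[2\varepsilon,\eta]$ lies in $\Omega_h$.

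The reflected solution is positive at $2\varepsilon$. It has no zero on $[2\varepsilon,\eta]$ by (9), so it remains real there. Thus $D_-(h)$ is real, and (7) shows that $D_+(h)$ is real and positive. Following (6) backward along the same interval, we find that $V_+(2)$ is real.

On the other hand, the two equations differ only in their terms with even $k'$. Subtracting them and applying Gronwall's inequality gives

$$
V_+(2)-V_-(2)=2\gamma_{jk}\,\varepsilon^{\ell}\int_\Gamma s^k(s^2-1)^{j/d}\,ds+o(\varepsilon^\ell).
$$

Deform $\Gamma$ onto the upper side of $[0,2]$. The imaginary part of the integral is

$$
\sin\frac{\pi j}{d}\int_0^1s^k(1-s^2)^{j/d}\,ds>0 .
$$

So $V_+(2)-V_-(2)$ is not real for small $\varepsilon$, which is a contradiction. ∎

We call $p$ a *fold point* if there is an analytic germ $\phi$ with $\phi(0)=0$ and $\phi'(0)=-1$ that leaves every differential $f_k(R_\theta p)\,d\theta$ invariant. This notion does not involve $\omega$. All the $f_k$ vanish at a fold point.

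**Lemma 4.** *Let (1) be isochronous. If a linear orbit has exactly one end $\theta_0$, and $\theta_0$ is a simple zero of $c_0$, then $R_{\theta_0}p$ is a fold point.*

*Proof.* Since $v_*$ is positive away from the end, the flow of (5) along the rest of the period defines an analytic local diffeomorphism between the sections $\tau=-\eta$ and $\tau=\eta$. Periodicity of the solutions above $v_*$ gives (7). By Lemma 3, the map $\tau\mapsto-\tau$ preserves every differential $c_j\,d\theta$. ∎

### 2.4 From fold points to the composition condition

**Lemma 5.** *Let (1) be isochronous. Suppose that $f_d(p_0)=0$, $Lf_d(p_0)\ne0$, and all points of the hypersurface $f_d=0$ near $p_0$ are fold points. Then (4) holds. If, in addition, $f_d$ is irreducible over $\mathbb R$, then $f=f_d$ and $f$ has zero mean.*

*Proof.* The linear orbits through these fold points fill an open set $U$.

*The means vanish.* On one of these orbits, take the first coefficient of (3) that is not identically zero. Its mean vanishes, since it gives the first nonlinear term of the return map. Its primitive is therefore a nonconstant trigonometric polynomial invariant under $\phi$. Hence $e^{i\phi}$ is an algebraic function of $e^{i\theta}$.

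If another coefficient had nonzero mean, invariance of its primitive would make $\phi-\theta$ algebraic in $e^{i\theta}$ as well. The logarithm of a nonconstant algebraic function is not algebraic. So $\phi-\theta$ would be constant, contrary to $\phi'(0)=-1$.

The means are polynomials in $p$ that vanish on $U$, so they vanish identically. Thus $f_k=LP_k$ for real forms $P_k$ of degree $k$ and zero mean.

*A common generator.* Put $z_j=y_j+ix_j$, so that $Lz_j=in_jz_j$. As the $n_j$ have no common divisor, some monomial $\chi$ in the $z_j$ and $\bar z_j$ satisfies $L\chi=i\chi$. This $\chi$ is transcendental over $\mathcal K=K(i)$, and every polynomial lies in $\mathcal K[\chi,\chi^{-1}]$. Since $P_d$ is real, nonzero and of zero mean, it has poles at both $\chi=0$ and $\chi=\infty$.

By Lüroth's theorem,

$$
\mathcal K(P_1,\dots,P_d)=\mathcal K(B)
$$

for some $B\in\mathcal K(\chi)$. The function $P_d$ is a rational function of $B$ and has no other poles. So $B$ takes the values $B(0)$ and $B(\infty)$ only at $\chi=0$ and $\chi=\infty$.

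Suppose that $B(0)\ne B(\infty)$. After a Möbius change, $B=\chi^n$ with $n\geq1$. Then $\chi^nM_1=M_2$, where $M_1\ne0$ and $M_2$ are polynomials in the $P_k$ whose coefficients are polynomials annihilated by $L$. Restrict this identity to an orbit in $U$ on which $\chi M_1\not\equiv0$. Both $M_1$ and $M_2$ are invariant under $\phi$, so $e^{in\phi}=e^{in\theta}$. This again contradicts $\phi'(0)=-1$.

Hence we may take $B(0)=B(\infty)=\infty$. Then $B$ is a Laurent polynomial in $\chi$, and each $P_k$ is a polynomial in $B$. Subtract the constant term of $B$. The generators of $\mathcal K[B]$ with zero constant term are exactly the nonzero elements of the line $\mathcal KB$.

Complex conjugation and dilations of $\mathbb R^{2N}$ preserve $\mathcal K$, the constant term, and the ring $\mathcal K[B]=\mathcal K(P_1,\dots,P_d)\cap\mathcal K[\chi,\chi^{-1}]$. So they preserve this line. Clear the denominator of $B$, take a nonzero real or imaginary part, and then take a nonzero homogeneous component. The result is a real form $W\in\mathcal KB$, of degree $m$ say, with

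$$
P_k=\sum_l\kappa_{kl}W^l. \tag{12}
$$

The coefficients $\kappa_{kl}$ are unique. Hence they lie in $K$ and are homogeneous of degree $k-lm$. Applying $L$ to (12) gives (4).

*The irreducible case.* Every $f_k$ vanishes on an open piece of the smooth real hypersurface $f_d=0$. If $f_d$ is irreducible, it therefore divides every $f_k$. So $f_k=0$ for $k<d$. ∎

## 3 Isochronous systems

### 3.1 Two coupled equations

Let $N=1$, so that $LW=yW_x-xW_y$ and $K=\mathbb R(x^2+y^2)$. All nonconstant linear orbits are similar. For $T=2\pi$, a center with $\nu$ ends is of type $B^\nu$ in Conti's terminology [2, 6].

**Theorem 1.** *Let $N=1$, and let $f_1,\dots,f_{d-1}$ be arbitrary.*

*(a) If (1) has a center with exactly one end, located at a simple zero of $f_d$, then $f$ has the form (2).*

*(b) If $f_d$ has exactly one real linear factor, counted with multiplicity, then (1) is isochronous if and only if $f$ has the form (2).*

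*Proof.* (a) Lemma 4 gives a fold point, and its positive multiples are also fold points. Lemma 5 then gives (12).

Divide $W$ by the largest possible power of $x^2+y^2$. On the unit circle, $W$ is now a trigonometric polynomial of degree exactly $m\geq1$. Each nonzero $\kappa_{kl}$ is a constant times $(x^2+y^2)^{(k-lm)/2}$, with an integer exponent. Since $P_k$ has trigonometric degree at most $k$, only terms with $lm\le k$ occur in (12). The exponents are therefore nonnegative, and applying $L$ gives (2).

(b) On the circle, $f_d$ has exactly two zeros. Both are simple, and their slopes have opposite signs. By Lemma 2, a center has exactly one end, so (a) applies. The converse follows from Lemma 1. ∎

Part (a) is a converse to Volokitin's theorem for centers of type $B^1$ with a simple end. It places no limit on the number of real factors of $f_d$.

**Corollary 1.** *Let $d$ be an odd prime. Suppose that $f_d$ has exactly one real linear factor, counted with multiplicity, and is not divisible by $x^2+y^2$. Then (1) is isochronous if and only if $f=f_d$, or $f$ changes sign under reflection in some line through the origin.*

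*Proof.* Here $P_d$ has trigonometric degree exactly $d$, so $m$ divides $d$. If $m=d$, the polynomial $G$ in (2) is constant and $f=f_d$. If $m=1$, rotate the coordinates so that $W$ is a multiple of $y$. Then (2) describes exactly the polynomials that are odd in $x$. Conversely, a form of odd degree has zero mean, so both alternatives satisfy (4). ∎

### 3.2 $2N$ coupled equations

In higher dimensions it is enough to inspect a single linear orbit.

**Theorem 2.** *Let $N\geq1$. Suppose that, along some linear orbit, $f_d$ has at most two zeros per period $T$, and that these zeros are simple. Then (1) is isochronous if and only if (4) holds. If $f_d$ is also irreducible, then (1) is isochronous if and only if $f=f_d$ and $f$ has zero mean.*

*Proof.* Sufficiency is Lemma 1. Suppose that (1) is isochronous. By Lemma 2, $f_d$ vanishes somewhere on the given orbit. It therefore has exactly two simple zeros per period, and this remains true on nearby orbits.

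On each of these orbits, the only end is the zero with positive slope. By Lemma 4, these zeros are fold points. Lemma 5 completes the proof. ∎

When the dimension exceeds the degree, a suitable orbit exists generically.

**Corollary 2.** *Let $\omega_1=\dots=\omega_N$, $N\ge2$ and $2N>d$. There is an open dense set of forms $f_d$ such that, for arbitrary lower order terms, (1) is isochronous if and only if $d$ is odd and $f=f_d$.*

*Proof.* Decompose $f_d=\sum_kh_k$, where $Lh_k=ikh_k$, $|k|\le d$, $k\equiv d\pmod 2$ and $h_{-k}=\bar h_k$. There are $\lfloor d/2\rfloor\le N-1$ indices $k\ge2$.

On the unit sphere, each of these $h_k$ defines a section of the $k$th power of a generating line bundle over $\mathbb{CP}^{N-1}$. The Euler class of the sum of these bundles is a nonzero multiple of a power of the hyperplane class. The exponent is at most $N-1$, so this class is nonzero. Hence the $h_k$ with $k\geq2$ have a common zero $p$ on the sphere.

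Along the orbit of $p$, the form $f_d$ is constant if $d$ is even, and is a first harmonic if $d$ is odd. Write $X$ for the point of $\mathbb R^{2N}$. If $f_d$ vanishes identically on this orbit, add an arbitrarily small multiple of $|X|^d$ or of $|X|^{d-1}\langle X,p\rangle$, respectively.

Thus a dense set of forms has an orbit with no zeros (for even $d$) or with two simple zeros (for odd $d$). Both properties are open. For even $d$, Lemma 2 excludes isochronicity. For odd $d$, the mean of $f_d$ vanishes, and we apply Theorem 2 after restricting to irreducible forms. These contain an open dense set because there are at least four variables. ∎

### 3.3 Examples

#### Example 1

Let $N=1$ and

$$
f=ax^q+by^q+g(x,y),
$$

where $q$ is an odd prime, $ab\ne0$, $\deg g<q$ and $g(0,0)=0$. The case $g=0$ is solved in [1]. Corollary 1 applies, and it remains to identify the possible reflections.

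The roots of $at^q+b$, with $t=x/y$, lie on the circle $|t|=c=|b/a|^{1/q}$. A reflection that reverses the sign of $f$ permutes these roots, so it preserves this circle. It fixes the unique real root, and hence both points $t=\pm c$. The two directions fixed by a reflection are perpendicular, which forces $c=1$.

The system is therefore isochronous in exactly three cases:

1. $g=0$;
2. $a=b$ and $g(-y,-x)=-g(x,y)$;
3. $a=-b$ and $g(y,x)=-g(x,y)$.

In particular, $f=x^5+2y^5+x^3+y$ has zero mean on every circle about the origin, but its system is not isochronous.

#### Example 2

Let $N\ge2$ and $n_1=1$, and let $q\ge3$ be odd. Take

$$
f_q=\sum_{j=1}^N(a_jx_j^q+b_jy_j^q),
$$

with $a_1b_1\ne0$ and at least one further nonzero coefficient. This form is irreducible, since it defines a smooth projective hypersurface in the three or more variables that occur. It has two simple zeros on each circle in the $(x_1,y_1)$ plane.

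Each term has zero mean, so $f=f_q$ gives an isochronous system, as found in [1]. By Theorem 2, adding any nonzero polynomial of lower degree destroys isochronicity.

#### Example 3

The bound of two zeros in Theorem 2 cannot be raised to four. We use Alwash's construction of non-composition centers from quadratic systems [9].

The equation $\dot z=iz+Az^2+C\bar z^2$ has a center at the origin for all complex $A$ and $C$ [14]. Take $A=1$ and $C=i\epsilon$, with $\epsilon\ne0$ real and small, and put

$$
\alpha=\cos\theta+\epsilon\sin3\theta,\qquad \beta=\sin\theta+\epsilon\cos3\theta .
$$

With $\theta=\arg z$, Cherkas's substitution $\varrho=|z|/(1+\beta|z|)$ gives

$$
\frac{d\varrho}{d\theta}=4\epsilon\sin3\theta\;\varrho^2-\alpha\beta\,\varrho^3 .
$$

For $\varrho=r^3$, this is (3) with $N=1$ and $f=f_3+f_6$. On the unit circle, $f_3$ is proportional to $\sin3\theta$ and $f_6$ is proportional to $\alpha\beta$.

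This system is isochronous, and $f_6$ has exactly four zeros on the circle, all simple. However, $\alpha\beta\ne0$ at every multiple of $\pi/3$, so $f_3$ and $f_6$ have no common zero on the circle. Condition (4) would force a common zero at a maximum of $W$. Hence (4) fails.

## 4 Dependence on the frequency

We now fix the integers $n_i$, let $\omega$ vary, and allow $f_d$ any number of zeros. Let $P_d$ be the form of zero mean for which $LP_d$ equals $f_d$ minus its mean.

**Theorem 3.** *Suppose that, along some linear orbit, $P_d$ attains its minimum exactly once per period $T$, with positive second derivative. Then either (4) holds and (1) is isochronous for every $\omega$, or (1) is isochronous for at most finitely many $\omega$. If $f_d$ is irreducible, the first alternative requires $f=f_d$.*

*Proof.* The Taylor coefficients of the return map of (3) are polynomials in $1/\omega$. If (1) is isochronous for infinitely many $\omega$, it is therefore isochronous for all $\omega$. The terms linear in $1/\omega$ then show that every $f_k$ has zero mean. In particular, $f_d=LP_d$.

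Fix the given orbit or a nearby one; the hypothesis on the minimum persists. The function $\tilde v=\omega v_*/d$ satisfies

$$
\frac{d\tilde v}{d\theta}=f_d(R_\theta p)+\sum_{j=1}^{d-1}\Big(\frac d\omega\Big)^{j/d}f_{d-j}(R_\theta p)\,\tilde v^{\,j/d}.
$$

It is nonnegative and has a zero. By Gronwall's inequality, it is bounded uniformly as $\omega\to\infty$. Hence it converges uniformly to $P_d-\min P_d$ along the orbit.

For large $\omega$, all ends therefore lie near the minimum point. That point is the only zero of $f_d$ in its neighborhood, and it is simple. By Lemma 2 it is the only end, and by Lemma 4 it is a fold point.

Being a fold point does not depend on $\omega$. So Lemma 5 applies, and Lemma 1 gives the remaining assertion. ∎

**Corollary 3.** *For odd $d$, any $N$ and any $n_1,\dots,n_N$, the hypothesis of Theorem 3 holds on an open dense set of forms $f_d$. If $N\geq2$, there is an open dense set of $f_d$ such that every nonhomogeneous $f$ with leading form $f_d$ is isochronous for at most finitely many $\omega$.*

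*Proof.* With $T=2\pi$, the hypothesis is open in $f_d$. To prove density, take a unit vector $p$ with all $z_j\ne0$. Its orbit is an embedded circle of least period $2\pi$.

For a linear form $\lambda$, adding $|X|^{d-1}L\lambda$ to $f_d$ adds $\lambda$ to $P_d$ on this orbit. By Sard's theorem, $P_d+\lambda$ has only nondegenerate critical points on the orbit for almost every $\lambda$. The concave function $\lambda\mapsto\min(P_d+\lambda)$ is differentiable almost everywhere, and wherever it is differentiable the minimum point is unique. This proves density.

For the last statement, restrict to irreducible $f_d$. ∎

## 5 Conclusion

We have obtained necessary and sufficient conditions for isochronicity of the oscillators (1), with no restriction on the lower order terms. For two equations, the known family (2) contains every center whose leading form has a single real linear factor. For $2N$ equations, one linear orbit on which the leading form has two simple zeros is enough to make the composition condition necessary. For equal frequencies, $N\geq2$ and $2N>d$, this settles the generic case: only homogeneous terms of odd degree give isochronous systems.

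We have not classified the centers with several ends, or with an end at a multiple zero of $f_d$. Example 3 shows that a classification covering these cases must include centers that do not satisfy the composition condition.

## References

1. J. Ramya Parkavi, R. Mohanasubha, V. K. Chandrasekar, M. Senthilvelan, M. Lakshmanan, *A class of isochronous and non-isochronous nonlinear oscillators*, arXiv:2204.04917 (2022).
2. R. Conti, *Uniformly isochronous centers of polynomial systems in $\mathbb R^2$*, Lecture Notes in Pure and Appl. Math. **152**, 21–31 (1994).
3. A. Algaba, M. Reyes, *Computing center conditions for vector fields with constant angular speed*, J. Comput. Appl. Math. **154**, 143–159 (2003).
4. J. Llibre, R. Rabanal, *Center conditions for a class of planar rigid polynomial differential systems*, Discrete Contin. Dyn. Syst. **35**, 1075–1090 (2015).
5. Z. Zhou, Y. Yan, *On the composition conjecture for a class of rigid systems*, Electron. J. Qual. Theory Differ. Equ. (2019).
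6. E. P. Volokitin, *About a conjecture for uniformly isochronous polynomial centers*, arXiv:math/0507471 (2005).
7. V. V. Ivanov, E. P. Volokitin, *Uniformly isochronous polynomial centers*, Electron. J. Differential Equations **2005**, No. 133, 1–10.
8. M. A. M. Alwash, N. G. Lloyd, *Non-autonomous equations related to polynomial two-dimensional systems*, Proc. Roy. Soc. Edinburgh A **105**, 129–152 (1987).
9. M. A. M. Alwash, *On a condition for a centre of cubic non-autonomous equations*, Proc. Roy. Soc. Edinburgh A **113**, 289–291 (1989).
10. J. Giné, M. Grau, J. Llibre, *Universal centres and composition conditions*, Proc. London Math. Soc. **106**, 481–507 (2013).
11. A. Cima, A. Gasull, F. Mañosas, *A simple solution of some composition conjectures for Abel equations*, J. Math. Anal. Appl. **398**, 477–486 (2013).
12. L. A. Cherkas, *Conditions for a Liénard equation to have a center*, Differential Equations **12**, 201–206 (1976).
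13. C. Christopher, *An algebraic approach to the classification of centers in polynomial Liénard systems*, J. Math. Anal. Appl. **229**, 319–329 (1999).
14. H. Żołądek, *Quadratic systems with center and their perturbations*, J. Differential Equations **109**, 223–273 (1994).
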